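\documentclass[prl,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Corr}{\mathcal{C}}

\begin{document}

\title{Thermalization of a Nanoscale System at Arbitrary Coupling to a Chaotic Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a finite quantum system coupled with arbitrary strength, through arbitrary operators, to a chaotic bath at any nonzero temperature. The bath operators are banded Gaussian random matrices with integrable correlation functions. We prove that, for a large bath, every initial state of the system relaxes exponentially to the mean-force Gibbs state if and only if the system Hamiltonian and the coupling operators have no proper common invariant subspace. This holds even when the bath correlations decay algebraically and all golden-rule rates vanish. We also prove that almost all eigenstates of the composite system are thermal. The model of Genway, Ho and Lee [Phys.\ Rev.\ Lett.\ {\bf 111}, 130408 (2013)] is a special case, in which the exponential tail is now established at every coupling and temperature.
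\end{abstract}

\maketitle

How a closed quantum system acts as a heat bath for its own parts is a basic question of statistical mechanics~\cite{Polkovnikov}. The eigenstate thermalization hypothesis~\cite{ETH} (ETH) and canonical typicality~\cite{Typicality} explain why the final state should be thermal. At finite coupling, the expected state of a small part is the reduced Gibbs state of the whole, called the mean-force Gibbs state~\cite{MFG}. It is harder to show that the dynamics reaches this state, and how fast. The standard theorems for harmonic baths assume weak coupling and nonzero golden-rule rates~\cite{RTE}, or small tunneling~\cite{KMS}. Master equations for chaotic baths also rely on weak coupling~\cite{Master}.

Genway, Ho and Lee~\cite{GHL} addressed strong coupling with a banded random matrix model. Using an approximate Brownian construction, they found a Gaussian decay and an exponential tail. Dabelow and Reimann~\cite{DR} later obtained the relaxation profile for a constant density of states from a nonlinear integral equation, taking the final state to be thermal on general grounds. Both works give independent random values to all matrix elements of the coupling, so that it has no structure in the system space. For unbanded couplings there are rigorous results on the large-bath limit~\cite{LP}, on weak perturbations~\cite{EHRR} and on ETH~\cite{CEH}.

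In this Letter, we prove exponential thermalization [Eq.~\eqref{main}] in a banded model with arbitrary coupling operators, coupling strength, temperature and bath memory. We give the necessary and sufficient condition for it, and derive its consequences for eigenstates and for late times in a finite bath [Eqs.~\eqref{eth} and \eqref{late}]. To our knowledge, no such theorem was available for a banded bath, even for the model of Ref.~\cite{GHL}.

{\it The model.}--- The system has $N_s$ levels and Hamiltonian $H_S$. The bath has finitely many eigenstates $\ket{b}$, with energies $\epsilon_b$ and smooth density of states $\nu(\epsilon)$. We take $\hbar=1$ and
\begin{equation}
H=H_S+H_B+V,\qquad V=\sum_j S_j\otimes B_j .
\end{equation}
There are finitely many channels $j$, and the $S_j$ are any nonzero matrices. Each channel has a partner $\bar j$, possibly itself, with $S_{\bar j}=S_j^\dagger$ and $B_{\bar j}=B_j^\dagger$. The $B_j$ are centered Gaussian matrices of the ETH form~\cite{ETH},
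\begin{align}
&\E\,\bra{b}B_j\ket{a}\bra{a'}B_k\ket{b'}\notag\\
&\quad=\sigma_j^2(b,a)\,(\delta_{k\bar j}\delta_{aa'}\delta_{bb'}+\chi\,\delta_{kj}\delta_{a'b}\delta_{b'a}),\label{cov}\\
&\sigma_j^2(b,a)=\frac{c_j(\epsilon_b-\epsilon_a)}{\sqrt{\nu(\epsilon_a)\nu(\epsilon_b)}} .\notag
\end{align}
Here $\chi=1$ for real entries and $\chi=0$ for complex entries. The profiles $c_j(\omega)=c_{\bar j}(-\omega)\ge0$ are bounded and piecewise continuous, have positive integral, and vanish for $|\omega|>W$. Their size is unrestricted.

The large-bath limit is $\Delta\equiv1/\nu(0)\to0$ at a fixed real inverse temperature $\beta$. Throughout, $K$ denotes constants independent of $\Delta$. We assume:
(i) $\Delta\nu(\epsilon)\to e^{\beta\epsilon}$ uniformly on bounded intervals, and $\Delta$ times the number of levels in any such interval $I$ tends to $\int_Ie^{\beta\epsilon}d\epsilon$;
(ii) $\sigma_*^2\equiv\max\sigma_j^2(b,a)\to0$ and $\sum_b\sigma_j^2(b,a)\le K$;
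(iii) at most $Ke^{KE}/\Delta$ levels have $|\epsilon_b|\le E$.
For example, one may place levels at the quantiles of $e^{\beta\epsilon}/\Delta$ in the shell $|\epsilon|\le\ln\ln(1/\Delta)$. No assumption on level statistics is needed.

The bath enters the limit through its spectral densities and correlation functions,
\begin{equation}
J_j(\omega)=e^{\beta\omega/2}c_j(\omega),\quad C_j(t)=\!\int\! J_j(\omega)e^{-i\omega t}d\omega .
\end{equation}
They obey detailed balance, $J_{\bar j}(-\omega)=e^{-\beta\omega}J_j(\omega)$.

{\it Central Result.}--- We start from $\rho(0)\otimes\rho_B$. The bath state $\rho_B$ may be pure or mixed. It is independent of $V$ and supported in a fixed bounded energy interval. At each fixed time, the reduced density matrix (RDM) $\rho(t)$ converges in mean square to a nonrandom $\hat\rho(t)$. For a system observable $O$ we have $\tr[\hat\rho(t)O]=\tr[\rho(0)M(t,t)]$, where $U(0)=1$ and
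\begin{align}
\dot U&=-iH_SU-k*U,\notag\\
k(t)&=\sum_jC_j(t)\,S_j^\dagger U(t)S_j,\label{dysont}\\
M(t,t')&=U(t')^\dagger OU(t)+\sum_j\int_0^t\!\!d\tau\!\int_0^{t'}\!\!\!d\tau'\,C_j(\tau-\tau')\notag\\
&\quad\times U(t'-\tau')^\dagger S_j^\dagger M(\tau,\tau')S_jU(t-\tau).\label{laddert}
\end{align}
The star denotes convolution on $[0,t]$. Noncrossing equations of this kind are familiar~\cite{Wigner,Bulgac,DR}. What is new here is the control of their solutions at long times.

Call the coupling \emph{irreducible} if no subspace other than $0$ and $\mathbb C^{N_s}$ is invariant under $H_S$ and all the $S_j$. Suppose that the coupling is irreducible and that $\int|C_j(t)|dt<\infty$ for all $j$. Our main result is that there are constants $K,\gamma>0$ such that, for all $\rho(0)$ and all $t\ge0$,
\begin{equation}\label{main}
\|\hat\rho(t)-\rho_*\|\le Ke^{-\gamma t},\qquad \rho_*=\frac{U(-i\beta)}{\tr U(-i\beta)} .
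\end{equation}
The function $U$ is entire, and $U(-i\beta)$ is the limit of $e^{\beta\epsilon_a}\E\bra{a}e^{-\beta H}\ket{a}$. So $\rho_*$ is the mean-force Gibbs state. Irreducibility is necessary, because the projector on a common invariant subspace commutes with $H$.

No smallness or resonance condition appears. Consider a qubit with $H_S=\varepsilon\sigma_z/2$, coupled through $\sigma_x$ with a triangular profile of half-width $W<\varepsilon$. Its golden-rule rates are exactly zero, and $C(t)$ decays only as $t^{-2}$. It still thermalizes exponentially at every nonzero coupling.

The same hypotheses give two statements about the finite bath. First, the exact eigenstates $\ket{\alpha}$ of $H$ satisfy, in any bounded interval $I$,
\begin{equation}\label{eth}
\lim_{\Delta\to0}\Delta\,\E\sum_{E_\alpha\in I}\big\|\Tr_B\ket{\alpha}\bra{\alpha}-\rho_*\big\|^2=0 .
\end{equation}
The sum has of order $1/\Delta$ terms, so all but a vanishing fraction of these eigenstates are thermal. Second, let $\rho_B\le K\Delta$, as holds for a microcanonical shell of fixed width. Then, for every $T>0$,
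\begin{equation}\label{late}
\limsup_{\Delta\to0}\E\,\sup_{t_0}\frac1T\int_{t_0}^{t_0+T}\!\!\|\rho(t)-\rho_*\|\,dt\le\frac{K}{\sqrt T}.
\end{equation}
The supremum is taken before the limit. It includes times far beyond $1/\Delta$.

The model of Ref.~\cite{GHL} has a channel $S_j=\ket{s}\bra{s'}$ for each pair of eigenstates of $H_S$, with
$c_j(\omega)=\sqrt{p_sp_{s'}}\,c(\omega+\varepsilon_s-\varepsilon_{s'})$.
Here $c$ is even, and $p_s$ are the populations of $\rho_\beta=e^{-\beta H_S}/\tr e^{-\beta H_S}$. Each variance is then $c$ times the geometric mean of two local level spacings of the composite system. In this case
\begin{align}
\hat\rho(t)&=\rho_\beta+|u(t)|^2\big[e^{-iH_St}\rho(0)e^{iH_St}-\rho_\beta\big],\label{special}\\
\dot u&=-(\hat c\,u)*u,\quad \hat c(t)=\!\int\! c(E)e^{\beta E/2-iEt}dE,\label{ueq}
\end{align}
with $u(0)=1$. At $\beta=0$ this is the formula of Ref.~\cite{DR}. We prove that $u$ decays exponentially for the box profile of Ref.~\cite{GHL}, although its $\hat c$ is not absolutely integrable. Equations~\eqref{main}--\eqref{late} therefore hold for that profile too.

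{\it Tree Model.}--- The large-bath limit is itself a unitary evolution, on the full Fock space of free probability~\cite{Free}. A bath state is an ordered list $(j_1\omega_1,\dots,j_m\omega_m)$ of energy transfers $|\omega_i|\le W$. The Hamiltonian is
\begin{equation}
\hat H=H_S+\sum_i\omega_i+\sum_j\big(S_j\otimes L_j^\dagger+S_j^\dagger\otimes L_j\big).
\end{equation}
The operator $L_j^\dagger$ appends an entry $(j,\omega)$ with amplitude $\sqrt{J_j(\omega)}$, and its adjoint removes the last entry. Both are bounded. Let $P_0$ project on the empty list, and set
\begin{equation}\label{UM}
U(t)=P_0e^{-i\hat Ht}P_0,\quad M(t,t')=P_0e^{i\hat Ht'}Oe^{-i\hat Ht}P_0 .
\end{equation}
Section~I of the Supplemental Material shows that these are the limits of the random matrix quantities. A list of length $m$ has energy at most $mW$ in modulus, so the Dyson series for $U$ converges at all complex times. Hence $U(t)=\int e^{-ixt}\mu(dx)$, where the positive matrix measure $\mu$ has all exponential moments.

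The lists with a given first entry $(j,\omega)$ form a copy of the whole space, with Hamiltonian $\hat H+\omega$. This copy is linked only to the empty list, by $\sqrt{J_j(\omega)}S_j$. Write $G(z)=(z-\hat H)^{-1}$ and $g=P_0GP_0$ for $\im z>0$. For a system vector $\phi$, block inversion shows that the component of $G(z)\phi$ in this copy is
\begin{equation}\label{branch}
\sqrt{J_j(\omega)}\;G(z-\omega)S_j\,g(z)\phi ,
\end{equation}
and that
\begin{align}
g(z)^{-1}&=z-H_S-\Sigma(z),\qquad\Sigma=\Phi[g],\label{dyson}\\
\Phi[F](z)&\equiv\sum_j\int J_j(\omega)\,S_j^\dagger F(z-\omega)S_j\,d\omega .\notag
\end{align}
In the time domain, Eqs.~\eqref{dyson} and \eqref{branch} give Eqs.~\eqref{dysont} and \eqref{laddert}. These are Volterra equations and have unique continuous solutions.

We will use the positive matrices $A=i(g-g^\dagger)$ and $\Gamma=i(\Sigma-\Sigma^\dagger)=\Phi[A]$. At $\im z=\eta$, Eq.~\eqref{dyson} implies
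\begin{equation}\label{ward}
A=g^\dagger(2\eta+\Gamma)g=g(2\eta+\Gamma)g^\dagger .
\end{equation}

{\it Derivation.}--- We first need the decay of $U$. Section~II proves that $g$ continues analytically to a half-plane $\im z>-\gamma_0$ with $\gamma_0>0$, where
\begin{equation}\label{gbound}
\|g(z)\|\le K/(1+|z|).
\end{equation}
In particular, $\mu$ has the density $A(x)/2\pi$.

Let us turn to $M$, for a Hermitian $O$ with $\|O\|\le1$. For real $x$ and $\im\zeta>0$, define
\begin{equation}
m_\zeta(x)=P_0\,G(x-\bar\zeta)^\dagger\,O\,G(x+\zeta)P_0 .
\end{equation}
Fourier inversion gives, for $\tau\ge0$,
\begin{equation}\label{laplace}
\int\!\frac{dx}{2\pi}\,e^{ix\tau}m_\zeta(x)=\int_0^\infty\!\! e^{i\zeta(2t+\tau)}M(t,t+\tau)\,dt .
\end{equation}
Our task is to continue $m_\zeta$ below the real $\zeta$ axis. Put $g_\zeta(x)=g(x+\zeta)$, $\tilde g_\zeta(x)=g(x-\bar\zeta)^\dagger$ and $Y_\zeta=O+\Phi[m_\zeta]$. By Eq.~\eqref{branch}, $m_\zeta=\tilde g_\zeta Y_\zeta g_\zeta$. So $Y_\zeta$ solves the ladder equation
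\begin{equation}\label{ladder}
(1-T_\zeta)Y_\zeta=O,\qquad T_\zeta Y\equiv\Phi[\tilde g_\zeta Yg_\zeta].
\end{equation}

We regard $T_\zeta$ as an operator on bounded continuous matrix functions of $x$. It is analytic for $\im\zeta>-\gamma_0$. This needs no analyticity of $J_j$, because $\zeta$ enters only through $g$. The operator is also compact. Indeed, the $J_j$ are continuous with compact support, and $\|\tilde g_\zeta\|\|g_\zeta\|$ is integrable. The image of the unit ball is therefore equicontinuous and uniformly small at infinity. Finally, Eq.~\eqref{gbound} gives
\begin{equation}\label{Tnorm}
\|T_\zeta\|\le K\!\int\!\|\tilde g_\zeta\|\|g_\zeta\|\,dx\le K\,\frac{\ln(2+|\zeta|)}{1+|\zeta|}.
\end{equation}

An analytic compact family for which $1-T_\zeta$ is invertible at one point has a meromorphic inverse~\cite{Steinberg}. So $Y_\zeta$ is meromorphic for $\im\zeta>-\gamma_0$. By Eq.~\eqref{Tnorm}, it is bounded at large $|\zeta|$ and has finitely many poles with $\im\zeta\ge-\gamma_0/2$.

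Unitarity restricts these poles. We have $2\eta\|G(z)\phi\|^2=\langle\phi,A(z)\phi\rangle$. Applying the Cauchy--Schwarz inequality to $m_\zeta$, and then to the sum and integral in $\Phi$, we find at $\im\zeta=\eta>0$ that
\begin{align}
&|\langle\phi',2\eta\,[Y_\zeta(x)-O]\phi\rangle|^2\notag\\
&\qquad\le\langle\phi',\Gamma(x-\bar\zeta)\phi'\rangle\,\langle\phi,\Gamma(x+\zeta)\phi\rangle .\label{CS}
\end{align}
Since $\Gamma$ is bounded, there are no poles above the real axis, and real poles are simple. At a real pole $\zeta_0$, the limit $Y=\lim_{\eta\to0}2\eta Y_{\zeta_0+i\eta}$ is a nonzero fixed point of $T_{\zeta_0}$, and it inherits the bound \eqref{CS}. Section~III proves that such a fixed point exists only at $\zeta_0=0$ and is a multiple of $\Gamma$. We write this multiple as $\lambda(O)\Gamma$.

Detailed balance fixes $\lambda(O)$. Substituting $e^{-\beta x}J_j(x-y)=e^{-\beta y}J_{\bar j}(y-x)$ gives, for integrable $F$,
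\begin{equation}
\int e^{-\beta x}\tr\big(A\,\Phi[F]\big)dx=\int e^{-\beta y}\tr(\Gamma F)\,dy .
\end{equation}
Together with Eq.~\eqref{ward}, this yields an invariant functional,
\begin{equation}\label{ell}
\ell(Y)\equiv\!\int\! e^{-\beta x}\tr(AY)\,dx,\qquad \ell(T_0Y)=\ell(Y).
\end{equation}
Apply $\ell$ to Eq.~\eqref{ladder} and let $\zeta=i\eta\to0$. Then
\begin{equation}
\ell(O)=\ell\big((T_0-T_\zeta)Y_\zeta\big)\to-\tfrac i2\,\lambda(O)\,\ell(T_0'\Gamma),
\end{equation}
where $T_0'=\partial_\zeta T_\zeta|_{\zeta=0}$. The choice $O=1$ shows that $\ell(T_0'\Gamma)\ne0$. Also, $\ell(O)=2\pi\tr[U(-i\beta)O]$. The pole at zero is therefore absent whenever $\tr(\rho_*O)=0$.

For such $O$, the function $Y_\zeta$ is analytic and bounded in a half-plane $\im\zeta\ge-\gamma$ with $\gamma>0$. The left side of Eq.~\eqref{laplace} then obeys the bound in Eq.~\eqref{Tnorm}, uniformly in $\tau$. That bound is uniformly square integrable on horizontal lines, so the Paley--Wiener theorem gives
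$\int_0^\infty e^{4\gamma t}\|M(t,t+\tau)\|^2dt\le K$.

Since $[\hat H,O]$ is bounded, $M(t,t+\tau)$ is Lipschitz in $t$, uniformly in $\tau$. If its norm equals $w$ at time $t$, the integral is thus at least $w^3e^{4\gamma t}/K$. Using also $M(t',t)=M(t,t')^\dagger$, we conclude that
\begin{equation}\label{twotime}
\|M(t,t')\|\le Ke^{-\gamma\min(t,t')}\qquad(t,t'\ge0).
\end{equation}
The observables with $\tr(\rho_*O)=0$ determine $\hat\rho(t)-\rho_*$, so this proves Eq.~\eqref{main}. Section~IV derives Eqs.~\eqref{eth} and \eqref{late} from Eq.~\eqref{twotime}.

For the model of Ref.~\cite{GHL}, $C_j(t)=p_s\hat c(t)e^{i(\varepsilon_s-\varepsilon_{s'})t}$. Equation~\eqref{dysont} is then solved by $U=u(t)e^{-iH_St}$, so that $\rho_*=\rho_\beta$. Take $\tr(\rho_\beta O)=0$ and insert $M(t,t')=U(t')^\dagger OU(t)$ in Eq.~\eqref{laddert}. The integral term is proportional to $\sum_sp_sO_{ss}=0$, so this is the solution. Equation~\eqref{special} follows.

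{\it Discussion.}--- The exponential tail has a simple origin. The memory kernel in Eq.~\eqref{dysont} contains the bath correlation function multiplied by $U$. Any decay of $U$ shortens the memory, which in turn improves the decay. Section~II turns this feedback into an estimate. It explains why relaxation can be exponential when the correlations of the isolated bath are not.

The Gaussian regime of Ref.~\cite{GHL} is less robust. Take $\beta=0$ and let $W\to0$ at fixed $v^2=2cW$, where $c$ is the height of the box. Then $\hat c\to v^2$, and Eq.~\eqref{ueq} gives the Bessel profile $u=\mathrm J_1(2vt)/vt$ found in Ref.~\cite{DR}. Its square agrees with the Gaussian $e^{-v^2t^2}$ only through order $t^2$. Likewise, the bare Gibbs state and the common profile for populations and coherences in Eq.~\eqref{special} come from the unstructured coupling. Equation~\eqref{main} requires no such structure.

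To summarize, irreducibility alone decides whether a finite system thermalizes in this bath, and the relaxation is then exponential at every coupling. The proof does not give an explicit value of $\gamma$. Equation~\eqref{eth} is the weak form of ETH and allows rare exceptional eigenstates. The Gaussian ansatz \eqref{cov} also omits the correlations among matrix elements that are present in local Hamiltonians~\cite{FK}. We therefore make no claim about hydrodynamic tails in such systems.

\clearpage
\onecolumngrid
\section*{Supplemental Material}

\subsection*{I. The large-bath limit}

We use the moment method for band matrices~\cite{Wigner,Free}. We first show that, for all real $t,t'$ and uniformly for $\epsilon_a$ in a bounded interval,
\begin{equation}\label{limit}
\E\bra{a}e^{iHt'}Oe^{-iHt}\ket{a}-e^{i\epsilon_a(t'-t)}M(t,t')\to0 ,
\end{equation}
where $M$ is defined by Eq.~\eqref{UM}.

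Expand both exponentials in powers of $V$. Odd orders average to zero. Order $2m$ is a sum over closed walks of $2m$ steps on the bath levels, integrated over a time region of volume $(|t|+|t'|)^{2m}/(2m)!$. Wick's theorem gives $(2m-1)!!$ pairings of the steps, with at most two orientations for each pair. The Kronecker symbols in Eq.~\eqref{cov} glue the walk into a connected graph rooted at $a$. It has $m$ edges, each carrying one variance.

Choose a spanning tree and sum over the vertex labels, starting from the leaves. By (ii), each tree edge contributes at most $K$ and each other edge at most $\sigma_*^2$. Order $2m$ is therefore bounded by $K^m(|t|+|t'|)^{2m}/m!$, and we may take the limit term by term. Only graphs that are trees survive. These are the noncrossing pairings in which every edge is retraced backwards.

On a tree, write each bath energy as $\epsilon_a$ plus the transfers along the path from the root. The phase factorizes into $e^{i\epsilon_a(t'-t)}$ and one factor for each edge. An edge leaving the vertex $b'$ contributes
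\begin{equation}
\sum_b\sigma_j^2(b,b')\,e^{-i(\epsilon_b-\epsilon_{b'})\tau}\to C_j(\tau),
\end{equation}
where $\tau$ is the total signed time spent beyond that edge. The convergence follows from (i). It is uniform because $|\epsilon_{b'}-\epsilon_a|\le mW$. The Dyson series of Eq.~\eqref{UM} consists of the same pairings, with the same system operators and the same factors $C_j$. This proves Eq.~\eqref{limit}.

The expansion also applies in imaginary time, where order $2m$ acquires an extra factor of at most $e^{|\tau|(\|H_S\|+mW)}$. For every real $\tau$ we obtain
\begin{equation}\label{imag}
\|\E\bra{a}e^{-\tau H}\ket{a}\|\le K_\tau e^{-\tau\epsilon_a},\qquad e^{\tau\epsilon_a}\E\bra{a}e^{-\tau H}\ket{a}\to U(-i\tau).
\end{equation}
The bound holds for all $a$, and the limit is uniform for bounded $\epsilon_a$.

The ensemble is invariant under sign changes of the states $\ket{b}$. Averages between different bath states therefore vanish, and only the diagonal of $\rho_B$ enters $\E\rho(t)$. To bound fluctuations, write the entries of the $B_j$ in terms of a standard Gaussian vector $\xi$. Then $\|\delta V\|\le K\sigma_*|\delta\xi|$. By Duhamel's formula, the expectation of $e^{iHt'}Oe^{-iHt}$ in any fixed state is a Lipschitz function of $\xi$ with constant $K\sigma_*(|t|+|t'|)$. The Gaussian Poincar\'e inequality bounds its variance by the square of this constant. So Eq.~\eqref{limit} also holds in mean square without the average, and $\rho(t)\to\hat\rho(t)$.

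\subsection*{II. Decay of the propagator}

We have $g(z)=-i\int_0^\infty e^{izt}U(t)dt$ and $\Sigma(z)=-i\int_0^\infty e^{izt}k(t)dt$. Since $U$ is bounded, $k$ is integrable. So $\Sigma$ is continuous on $\im z\ge0$ and vanishes at infinity. On the real axis,
\begin{equation}\label{Gam}
\Gamma(x)=2\pi\sum_jS_j^\dagger\int J_j(x-y)\,\mu(dy)\,S_j .
\end{equation}
Choose open intervals $\Omega_j=-\Omega_{\bar j}$ on which $J_j>0$. If $j=\bar j$, fix one such interval and use it and its reflection alternately. Let $\Ran$ be the span of the ranges of the $S_j$. Its orthogonal complement is their common kernel.

\emph{The spectral measure has no gaps.} We claim that $\mu(I)$ is positive definite for every open interval $I$. Suppose that $\mu(I)\psi=0$ for some $\psi\ne0$. Then $g(z)\psi$ continues analytically across $I$, and $\langle\psi,A(x+i\eta)\psi\rangle\to0$ for $x\in I$. Equation~\eqref{ward} gives $\langle g(x)\psi,\Gamma(x)g(x)\psi\rangle=0$. By Eq.~\eqref{Gam},
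\[
\mu(x-\Omega_j)\,S_jg(x)\psi=0\qquad(x\in I).
\]
Every point of $I-\Omega_j$ has a neighborhood $N$ that lies in $x-\Omega_j$ for an open set of $x\in I$. The analytic function $\mu(N)S_jg(z)\psi$ vanishes on that open set, and hence identically. Covering $I-\Omega_j$ by such neighborhoods, and then using $zg(z)\to1$ as $z\to i\infty$, we find
\begin{equation}\label{rule}
\mu(I)\psi=0\ \Longrightarrow\ \mu(I-\Omega_j)\,S_jg(z)\psi=0\ \ (\im z>0)\ \Longrightarrow\ \mu(I-\Omega_j)\,S_j\psi=0 .
\end{equation}
Let $\psi'=S_jg(z)\psi$, and apply this rule alternately with $\bar j$ and $j$. Then $\mu(I_m)(S_jS_j^\dagger)^m\psi'=0$, where the intervals $I_m$ grow by $|\Omega_j|$ at both ends with each step. Since $\mu(\mathbb R)=1$, the matrix $\mu(I_m)$ is invertible for large $m$. So $(S_jS_j^\dagger)^m\psi'=0$. As $\psi'$ lies in the range of $S_j$, it is zero.

Thus $S_jg(z)\psi=0$ for all $j$ and $z$. It follows that $\Sigma(z)g(z)\psi=0$, and $g(z)\psi=(z-H_S)^{-1}\psi$. These vectors span a nonzero subspace that is invariant under $H_S$ and annihilated by all the $S_j$. This contradicts irreducibility and proves the claim. By Eq.~\eqref{Gam}, $\Gamma(x)$ is positive definite on $\Ran$ for every real $x$.

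\emph{There are no real poles.} Suppose that $[x-H_S-\Sigma(x)]\phi=0$. The imaginary part of the inner product with $\phi$ gives $\langle\phi,\Gamma(x)\phi\rangle=0$. Then $S_j\phi=0$ for all $j$, so $\Sigma(x)\phi=0$ and $H_S\phi=x\phi$. Irreducibility forces $\phi=0$. Hence $g$ is continuous on $\im z\ge0$, and $\|g(z)\|\le K_0/(1+|z|)$ there. In the next step we use the Hilbert--Schmidt norm for $g$, $U$ and $k$.

\emph{The decay is exponential.} Split $k=k_<+k_>$ at a time $t_1$. Let $U_1$ and $g_1$ be the solution of the linear equation $\dot U_1=-iH_SU_1-k_<*U_1$, with $U_1(0)=1$, and its transform. Then
\begin{equation}\label{split}
U=U_1-U_1*k_>*U .
\end{equation}
Put $\delta=\sum_j\|S_j\|^2(\int_{t_1}^\infty|C_j|^2dt)^{1/2}$. Choose $t_1$ so large that $36K_0^2\delta<1$ and $\|g_1\|\le2K_0/(1+|z|)$ for $\im z\ge0$. The second requirement can be met because $\int\|k_>\|dt\to0$.

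The transform of $k_<$ is entire, with bounded derivative on $\im z\ge-1$. So there is $\gamma_1>0$ such that $\|g_1\|\le3K_0/(1+|z|)$ for $\im z\ge-\gamma_1$. By the Paley--Wiener and Plancherel theorems, $e^{\gamma_1t}U_1$ has $L^2$ norm at most $3K_0$, and convolution with it has norm at most $3K_0$ on $L^2$.

Let $w(\tau)$ be the $L^2$ norm of $e^{\gamma_1t}U(t)$ on $[0,\tau]$. By the definition of $k$ and the Cauchy--Schwarz inequality, $\int_0^\tau e^{\gamma_1t}\|k_>\|dt\le\delta\,w(\tau)$. Equation~\eqref{split} and Young's inequality now give
\begin{equation}
w(\tau)\le3K_0\,[1+\delta\,w(\tau)^2].
\end{equation}
The value $w=6K_0$ violates this inequality. Since $w$ is continuous and $w(0)=0$, we have $w<6K_0$ for all $\tau$. Thus $e^{\gamma_1t}U$ is square integrable, and $g$ and $\Sigma$ are analytic and bounded for $\im z>-\gamma_1/2$. Equation~\eqref{dyson} then gives Eq.~\eqref{gbound}, with $\gamma_0=\gamma_1/2$.

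\emph{The box profile.} Equation~\eqref{ueq} is the case $N_s=1$, $H_S=0$, $S=1$ of Eq.~\eqref{dysont}. For the box, $J$ is bounded and $J\ge J_{\min}>0$ on $(-W,W)$. We use a local estimate of the type found in Ref.~\cite{AEK}. Let $I$ be any interval of length $W$. For $x\in I$ we have $\Gamma(x+i\eta)\ge J_{\min}\int_IA(y+i\eta)dy$. Integrating $A\ge|g|^2\Gamma$ over $I$ gives
\begin{equation}
\int_I|g(x+i\eta)|^2dx\le1/J_{\min}\qquad(\eta>0).
\end{equation}
So $\Sigma=J*g$ is bounded, and $|g|\le2/|z|$ for large $|z|$. The integrals $\int|g(x+i\eta)|^2dx$ are then uniformly bounded, which means that $u\in L^2$.

Since $\hat c\in L^2$, the kernel $k=\hat cu$ is integrable. Also, $\mu$ has a square-integrable density, so Eq.~\eqref{Gam} holds at every $x$. These two facts and $\hat c\in L^2$ are all that the three steps above require, and we obtain $e^{\gamma_1t}u\in L^2$. As $\dot u=-k*u$ is bounded, $u$ decays exponentially. The explicit form of $M$ in the main text then gives Eq.~\eqref{twotime}.

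\subsection*{III. Fixed points of the ladder equation}

The argument follows the study of equality in the Schwarz inequality for positive maps~\cite{EHK}. Let $Y\neq0$ be a fixed point of $T_{\zeta_0}$ that obeys the limiting bound \eqref{CS}, and put $\theta=2\zeta_0$. We show that $\theta=0$ and $Y\propto\Gamma$.

Let $P$ project on $\Ran$. The matrices $S_j$, $\Sigma$, $\Gamma$ and $Y$ are unchanged by multiplication with $P$ on either side, so we regard them as operators on $\Ran$. Set $h=PgP$. It is analytic near the real axis and behaves as $1/x$ at infinity, so it is invertible on $\Ran$ except at a discrete set of $x$. After a shift of $x$ by $\zeta_0$, the fixed-point equation and Eq.~\eqref{ward} read
\begin{equation}\label{fixed}
Y=\Phi[h^\dagger Yh_\theta],\qquad\Gamma=\Phi[h^\dagger\Gamma h],\qquad h_\theta(x)\equiv h(x+\theta).
\end{equation}
By Section~II, we may define the continuous functions $Z=\Gamma^{-1}Y$ and $Q=Z^\dagger\Gamma Z$. Taking $\phi'=Z\phi$ in the bound \eqref{CS} gives $Q(x)\le\Gamma(x+\theta)$, so $Q$ is bounded. Now define
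\begin{equation}
D_j(x,y)=Z(y)\,h(y+\theta)\,S_j-h(y)\,S_j\,Z(x).
\end{equation}
Expanding the square and using Eq.~\eqref{fixed}, we find
\begin{equation}\label{variance}
\sum_j\int J_j(x-y)\,D_j^\dagger\,\Gamma(y)\,D_j\,dy=\Phi[h_\theta^\dagger Qh_\theta](x)-Q(x).
\end{equation}
Multiply by $e^{-\beta x}A(x+\theta)$, take the trace and integrate over $x$. The right side gives zero, by Eq.~\eqref{ell} translated by $\theta$. On the left side, $\Gamma$ is positive definite, and so is $PAP=h\Gamma h^\dagger$ outside a discrete set. By continuity,
\begin{equation}\label{intertwine}
Z(y)\,h(y+\theta)\,S_j=h(y)\,S_j\,Z(x)\qquad\text{whenever }J_j(x-y)>0 .
\end{equation}

Given $x$, choose $y$ with $J_j(x-y)>0$ and $h(y)$ invertible. Equation~\eqref{intertwine} shows that $S_jZ$ is constant near $x$. This holds for every $j$ and $x$, and the $S_j$ have no common kernel in $\Ran$. So $Z$ is a constant matrix, and Eq.~\eqref{intertwine} holds for all real $y$. Multiplying by $y$ and letting $y\to\infty$ gives $ZS_j=S_jZ$. Since the ranges of the $S_j$ span $\Ran$, analytic continuation then gives
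\begin{equation}
Zh(z+\theta)=h(z)Z,\qquad Z\Sigma(z+\theta)=\Sigma(z)Z .
\end{equation}
Equation~\eqref{dyson} implies $h^{-1}=r^{-1}-\Sigma$ on $\Ran$, where $r(z)=P(z-H_S)^{-1}P$. Therefore $Zr(z+\theta)=r(z)Z$. Let $\Pi_E$ be the spectral projector of $H_S$ at energy $E$, compressed to $\Ran$. Comparing residues gives
\begin{equation}\label{shift}
Z\,\Pi_{E+\theta}=\Pi_E\,Z\qquad\text{for all }E .
\end{equation}

The $\Pi_E$ and $S_j$ generate all operators on $\Ran$. Indeed, by irreducibility, words in the $S_j$ and the spectral projectors of $H_S$ span all matrices. Since $S_j=PS_jP$, the compression of such a word is a word in the $S_j$ and $\Pi_E$.

By Eq.~\eqref{shift} and its adjoint, $Z^\dagger Z$ commutes with every $\Pi_E$. It also commutes with every $S_j$, so it is a scalar. As $Z\ne0$, it is invertible. The finite nonempty set of energies with $\Pi_E\ne0$ is then invariant under a shift by $\theta$, which forces $\theta=0$. Now $Z$ itself commutes with all the generators and is a scalar. Hence $Y\propto\Gamma$.

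\subsection*{IV. Eigenstates and late times}

Here we use the principle that an autocorrelation function over a finite time controls eigenstates and all later times~\cite{Vikram}. Let $O$ be Hermitian with $\tr(\rho_*O)=0$, and write $O(t)=e^{iHt}Oe^{-iHt}$. Define
\begin{equation}
\Corr(t)=\Delta\Tr[f(H)O(t)O]=\Delta\sum_{\alpha\alpha'}f(E_\alpha)|O_{\alpha\alpha'}|^2e^{i(E_\alpha-E_{\alpha'})t},\qquad f(E)=\frac1{\cosh qE}.
\end{equation}
We take $q$ larger than $2|\beta|$ and than the exponent in (iii). We may write $f(E)=\int\hat f(\tau)e^{iE\tau}d\tau$, where $\hat f$ decays exponentially.

Evaluate the bath trace in the basis $\ket{a}$. Since $f(H)^2\le4e^{\pm2qH}$, Eq.~\eqref{imag} gives $\E\|f(H)\ket{a}\|\le Ke^{-q|\epsilon_a|}$. By (iii), levels with large $|\epsilon_a|$ contribute a uniformly small amount. For the others we use Section~I and (i). Thus $\Corr(t)$ converges in mean to
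\begin{equation}
\Corr_\infty(t)=\int e^{\beta\epsilon}F_t(\epsilon)\,d\epsilon,\qquad F_t(\epsilon)=\int\hat f(\tau)\,e^{i\epsilon\tau}\tr[M(t,t+\tau)O]\,d\tau .
\end{equation}
The same argument shows that $\Delta\Tr\varphi(H)\to\tr U(-i\beta)\int\varphi(E)e^{\beta E}dE$ for smooth $\varphi$ of compact support. A bounded interval therefore contains of order $1/\Delta$ eigenstates.

The limit inherits the bound $|F_t(\epsilon)|\le Ke^{-q|\epsilon|}$. For $t\ge0$ we also have $|F_t(\epsilon)|\le Ke^{-\gamma't}$ with some $\gamma'>0$. This follows from Eq.~\eqref{twotime} for $\tau\ge-t/2$, and from the decay of $\hat f$ for $\tau<-t/2$. The geometric mean of the two bounds shows that $\Corr_\infty$ decays exponentially. Moreover, $\Corr(-t)=\Corr(t)^*$, and $|\Corr(t)|\le\Corr(0)$ has bounded mean. By dominated convergence,
\begin{equation}\label{Cint}
\limsup_{\Delta\to0}\E\int_{-T}^T|\Corr(t)|\,dt\le K,
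\end{equation}
with $K$ independent of $T$.

The Fourier transform of the triangular window is nonnegative, so
\begin{equation}
\Delta\sum_\alpha f(E_\alpha)|O_{\alpha\alpha}|^2\le\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)\Corr(t)\,dt .
\end{equation}
Take the average, let $\Delta\to0$ and then let $T\to\infty$. Summing over a basis of the observables $O$ proves Eq.~\eqref{eth}.

Finally, let $\varrho=\rho(0)\otimes\rho_B\le K\Delta$. For $\varphi\in L^2[t_0,t_0+T]$, put $O_\varphi=\int\varphi(t)O(t)dt$. The Cauchy--Schwarz and Young inequalities give
\begin{equation}
|\Tr(\varrho\,O_\varphi)|^2\le\Tr[\varrho^2f(H)^{-1}]\;\Tr[f(H)O_\varphi O_\varphi^\dagger]\le K\,\Tr[\varrho\cosh qH]\;\|\varphi\|_2^2\int_{-T}^T|\Corr(t)|\,dt .
\end{equation}
Optimizing over $\varphi$, we obtain, for each realization and every $t_0$,
\begin{equation}
\int_{t_0}^{t_0+T}|\tr[\rho(t)O]|^2dt\le K\,\Tr[\varrho\cosh qH]\int_{-T}^T|\Corr(t)|\,dt .
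\end{equation}
The right side does not depend on $t_0$. Its two random factors have bounded means, by Eqs.~\eqref{imag} and \eqref{Cint}. Applying the Cauchy--Schwarz inequality to the time integral and to the ensemble average, and summing over a basis of the $O$, gives Eq.~\eqref{late}.

\end{document}
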